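# Power scaling of spectral holes in a two-level system ensemble with frequency noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong pump burns a hole in the absorption of a two-level system (TLS) ensemble. Standard theory makes the hole width grow as the square root of the pump phonon number $n$, but acoustic measurements have given unexplained exponents of 0.25–0.3. We derive the probe loss and frequency shift for TLSs coupled to any finite set of telegraph fluctuators, including coherent pump–probe mixing. For detunings larger than the noise amplitude, we prove an error bound that is uniform in the TLS lifetime and in the number and switching rates of the fluctuators. The loss at detuning $\Delta$ is set by the frequency noise at $\Delta$. For every distribution of TLS parameters, the resulting width exponent lies between $1/4$ and $1/2$. Both limits are sharp, and $1/f$ noise gives $1/3$. The measured exponents can therefore arise with a Rabi frequency proportional to $\sqrt n$. We also find that the pump suppresses the depolarization of a qubit only through TLSs whose Rabi frequency exceeds the detuning.

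## Introduction

Tunneling two-level systems (TLSs) absorb sound and microwaves in disordered solids, and they limit the quality of cryogenic resonators and qubits [1,2]. Their saturation can be resolved in frequency by pumping at one frequency and probing at another [3–6]. Andersson et al. [3] used the modes of a surface acoustic wave (SAW) resonator to map the whole spectral hole. The loss of the pumped mode followed the standard tunneling model. The Rabi frequency fitted to the hole, however, grew as $n^k$ with $k\approx0.3$ (0.25 in their supplementary analysis) instead of $k=1/2$. They left the mechanism open and proposed acoustic pumping as a way to improve qubit coherence.

The formulas used for such measurements [5–7] assume a constant dephasing rate and let the probe see only the pumped populations. Reduced exponents have since been introduced as fit parameters [8]. Theories of interacting TLSs address the weak saturation of a single tone [9,10]. To our knowledge, no derivation of the two-tone exponent has been given.

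Two ingredients of our treatment are known from other settings. Coherent pump–probe mixing has been solved for constant relaxation rates in gases [11,12] and studied for TLS baths [13]. A driven spin also samples noise at its dressed splitting [14]. This effect underlies non-Bloch saturation in optics [15,16] and rotating-frame noise spectroscopy [17]. Its usual derivation assumes weak, rapidly fluctuating noise, which cannot be assumed for thermal defects.

Here we obtain the complex two-tone response without that assumption and with a proven error bound. From it we derive the range of possible exponents, a test that can be applied to existing data, and the effect of the pump on a qubit.

## Results

### Saturation of a single mode

Consider a TLS detuned by $\varepsilon$ from the pump, with Rabi frequency $\Omega=\Omega_0\sqrt n$. Its Bloch vector, normalized to the thermal polarization, obeys
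$$
\dot{\mathbf m}=\mathbf m\times\big[\Omega\,\mathbf e_x+(\varepsilon+\xi(t))\,\mathbf e_z\big]-\hat\Gamma\mathbf m+\Gamma_1\mathbf e_z .
\tag{1}
$$
Here $\hat\Gamma=\mathrm{diag}(\Gamma_2,\Gamma_2,\Gamma_1)$, $\Gamma_1=1/T_1>0$ and $\Gamma_2=1/T_2\ge\Gamma_1/2$. The distribution of $\varepsilon$ is flat.

We use the standard fluctuator model for the noise [18]. Thus $\xi=\sum_j\xi_j$ is a finite sum of independent, stationary two-state Markov processes. They have zero mean, need not be symmetric, and satisfy $\langle\xi_j(t)\xi_j(0)\rangle=J_j^2e^{-R_j|t|}$. Define
$$
\Gamma(\omega)=\Gamma_2+\sum_j\frac{J_j^2R_j}{R_j^2+\omega^2},\qquad
\Gamma_\varphi(\omega)=\Gamma(\omega)-\frac{\Gamma_1}{2},\qquad
b=\Gamma_2+\sum_j\max|\xi_j| .
\tag{2}
$$
Frozen fluctuators only relabel $\varepsilon$ and are omitted.

If every $R_j$ greatly exceeds $b$, $\Omega$ and the hole width, the noise is motionally narrowed [19] and $\Gamma(0)$ replaces $1/T_2$. The pumped mode then follows the usual law $1/Q\propto(1+n/n_C)^{-1/2}$, with $n_C=\Gamma(0)/(\Omega_0^2T_1)$. The population hole has half-width $\Gamma(0)\sqrt{1+n/n_C}$. We use this textbook limit only in the numerical illustration below.

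### Two-tone response

Add a weak probe at $\Delta=\omega_\mathrm{probe}-\omega_\mathrm{pump}$. Let $\chi(\Delta)$ be its linear response, integrated over $\varepsilon$ and normalized to one without the pump. If $Q_0$ is the unpumped TLS quality factor, then
$$
\frac1{Q_\mathrm{TLS}}=\frac{\mathrm{Re}\,\chi}{Q_0},\qquad \frac{\delta\omega_r}{\omega_r}=\frac{\mathrm{Im}\,\chi}{2Q_0}.
$$

Our main result is the following. Fix $0<\kappa<1$, and suppose that $0<\Omega\le|\Delta|/\kappa$ and $\big|\Omega-|\Delta|\big|\ge\kappa|\Delta|$. There are constants $C$ and $\eta_0$, depending only on $\kappa$, such that whenever $\eta=b/|\Delta|\le\eta_0$,
$$
|\chi-\chi_0|\le C\eta\ln(1/\eta),
\tag{3}
$$
where
$$
\chi_0(\Delta)=\frac{2\Delta}{i\pi}\int_0^\infty
\frac{\varepsilon^2}{\varepsilon^2+\Omega^2T_1\Gamma\big(\sqrt{\varepsilon^2+\Omega^2}\big)}\;
\frac{d\varepsilon}{\varepsilon^2+\Omega^2-(\Delta+i0)^2}.
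\tag{4}
$$
The proof is in Methods. The noise enters eq. (4) multiplied by $T_1$, which may be arbitrarily long, so its effect need not be small. The bound also covers fluctuators that are slower than their own coupling or slower than $\Gamma_1$.

The real part of eq. (4) comes from its pole. With $y=\Omega^2/\Delta^2$,
$$
\mathrm{Re}\,\chi_0=\frac{\sqrt{1-y}}{1-y/2+y\,T_1\Gamma_\varphi(\Delta)}\quad(y<1),\qquad
\mathrm{Re}\,\chi_0=0\quad(y\ge1).
\tag{5}
$$
The probe selects TLSs whose dressed splitting equals $|\Delta|$, and the pump saturates them with the help of noise at that frequency.

Without fluctuators, eq. (4) gives
$$
\chi_0=\frac{\Delta}{\sqrt{\Delta^2-\Omega^2}+i\Omega\sqrt{T_1/T_2}}\qquad(\Delta>\Omega),
$$
the constant-rate case treated in laser spectroscopy [11]. The large-detuning formula of Ref. [6] follows for $T_1\gg T_2$ and $\Omega\ll\Delta$. For $T_2=2T_1$, as assumed in Ref. [5], the coherent terms matter at leading order: the wing of the hole has depth $y^2/8$, whereas the populations alone give $y/2$.

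### Scaling of the hole width

In a device, $\Omega_0$, $T_1$, $T_2$ and the fluctuators differ between TLSs. Let $L(\Delta,n)$ be the average of eq. (5) over any power-independent distribution of these parameters, weighted by the unpumped probe loss. This includes tunneling amplitudes, orientations and mode profiles. If all TLSs satisfy the conditions of eq. (3), the true normalized loss differs from $L$ by at most the same error bound.

For every $q\ge1$,
$$
L(q\Delta,q^4n)\le L(\Delta,n)\le L(q\Delta,q^2n).
\tag{6}
$$
To prove this, write the inverse of eq. (5) as
$$
\frac{1-y/2}{\sqrt{1-y}}+\frac{y\,T_1\Gamma_\varphi(\Delta)}{\sqrt{1-y}} .
$$
By eq. (2), $\Gamma_\varphi(\omega)$ is nonnegative and nonincreasing for $\omega>0$, while $\omega^2\Gamma_\varphi(\omega)$ is nondecreasing. Under $(\Delta,n)\to(q\Delta,q^2n)$, $y$ is fixed and $\Gamma_\varphi$ cannot increase, so the loss cannot decrease. Under $(\Delta,n)\to(q\Delta,q^4n)$, $y$ increases and $y\Gamma_\varphi$ cannot decrease. Both terms are then nondecreasing, and the loss vanishes once $y\ge1$. Averaging gives eq. (6).

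Define the width at any level $0<\ell<1$ by $w(n)=\inf\{\Delta>0:L(\Delta,n)\ge\ell\}$. Equation (6) gives
$$
\left(\frac{n'}{n}\right)^{1/4}\le\frac{w(n')}{w(n)}\le\left(\frac{n'}{n}\right)^{1/2}\qquad(n'\ge n).
\tag{7}
$$
If the dephasing is frequency independent, $L$ depends only on $\Delta/\sqrt n$. In that case no distribution of couplings or lifetimes can move the exponent from $1/2$.

Now take $\Gamma_\varphi=P\omega^{-\alpha}$ with $0\le\alpha\le2$, and $y\ll1$. For a single class of TLSs, eq. (5) becomes
$$
L=\frac{1}{1+(w/|\Delta|)^{2+\alpha}},\qquad w=(\Omega_0^2T_1P\,n)^{k},\qquad k=\frac1{2+\alpha},
\tag{8}
$$
where $w$ is the width at half loss. Thus $1/f$ noise gives $k=1/3$, and the high-frequency tail of telegraph noise gives $k=1/4$. Averaging over $\Omega_0^2T_1P$ changes the shape but not $k$.

These exponents are approached by the exact response of eq. (1). For $0<\alpha<2$,
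$$
\int_0^\infty\frac{R^{1-\alpha}\,dR}{R^2+\omega^2}=\frac{\pi\,\omega^{-\alpha}}{2\sin(\pi\alpha/2)} .
$$
A finite set of fluctuators therefore approximates $\omega^{-\alpha}$ to any accuracy on a bounded band away from zero. For $\alpha=0$ or $2$, one fast or one slow fluctuator suffices. Multiply $\xi$ by $\nu$, take $\Gamma_1=2\Gamma_2\propto\nu^3$ and $\Omega_0^2\propto\nu$, and let $\nu\to0$. Then $\eta$ and $y$ vanish while $yT_1\Gamma_\varphi$ stays fixed. By eq. (3), the exact loss approaches eq. (8) to any desired accuracy on that band. Both limits in eq. (7) are therefore sharp.

The frequency shift has the same scaling. For a pure power law, let $\Omega\to0$ at fixed $w$ in eq. (4) and set $x=\Delta/w>0$. Partial fractions give
$$
\begin{aligned}
\alpha=1:\quad&\chi_0=\frac{x^3}{1+x^3}+i\left[\frac2\pi\frac{x^3\ln x}{1-x^6}-\frac{4}{3\sqrt3}\frac{x(1+x^2)}{1+x^2+x^4}\right],\\
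\alpha=2:\quad&\chi_0=\frac{x^4-ix(1+x^2)/\sqrt2}{1+x^4}.
\end{aligned}
\tag{9}
$$
A standard fit that tracks the width of such a hole reports an apparent Rabi frequency proportional to $n^k$, although the true one grows as $\sqrt n$.

As an illustration of eq. (5), take one symmetric fluctuator with $J/2\pi=0.5$ MHz and $R/2\pi=4$ MHz, and $T_1=T_2/2=1$ ms. The hole half-width in the single-mode law is only 0.6 MHz when 90% of the loss is saturated. This is well below $R$, so the usual saturation is expected up to that point.

At the detunings $\Delta/2\pi=2$ and $20$ MHz, which span the range of Ref. [3], $T_1\Gamma_\varphi\approx314$ and $15.1$. Half loss occurs at $1/y\approx315$ and $15.6$. A tenfold increase in width thus takes about 2000 times more power, which corresponds to $k=0.30$. Standard single-mode saturation and the anomalous two-tone exponent can therefore occur in the same ensemble. These parameters are chosen, not fitted.

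### Relaxation of a qubit

A weakly coupled qubit at detuning $\Delta$ depolarizes at the sum $\Gamma_q$ of its upward and downward transition rates. Resonator loss measures their difference. Under the conditions of eq. (3), and with an error of the same form, the golden-rule rate is
$$
\frac{\Gamma_q(n)}{\Gamma_q(0)}=\frac{1-y/2}{\sqrt{1-y}}\ge1\quad(y<1),\qquad
\frac{\Gamma_q(n)}{\Gamma_q(0)}=0\quad(y>1).
\tag{10}
$$
This is independent of $T_1$, $T_2$ and the noise. It is known that polarizing TLSs leaves the sum of the rates unchanged [20], and that strong driving can decouple them [21]. Equation (10) locates the boundary between these regimes for a flat ensemble.

When $T_1\Gamma_\varphi\gg1$, the loss hole is wider than $\Omega$ by about $\sqrt{T_1\Gamma_\varphi(w)}$. Most of it then offers the qubit no protection. The scheme proposed in Ref. [3] needs $\Omega>|\Delta|$, which a wide loss hole does not guarantee.

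## Discussion

We have shown that fluctuator noise produces hole-width exponents throughout $1/4\le k\le1/2$, and that the limiting line shape allows no others. The values reported in Ref. [3] lie in this range. We have not refitted those data, and we do not claim to have established the mechanism in that device.

The mechanism can be tested with the existing measurements. Suppose that $y\ll1$ and that the TLSs share a spectral shape, $\Gamma_\varphi\propto g(\omega)$. Equation (5) then makes $L$ a single decreasing function of $n\,g(\Delta)/\Delta^2$, whatever the distribution of couplings. Plotted against $\ln n$, the loss curves of different probe modes must be translates of each other, with half-saturation at
$$
n_{1/2}(\Delta)\propto\Delta^2/g(\Delta).
\tag{11}
$$
This determines the shape of the noise spectrum. For $k=0.3$, the single-phonon Rabi frequency fitted separately to each mode should fall as $|\Delta|^{-2/3}$. Ref. [3] reports an average over modes. Curves that collapse against $n/\Delta^2$ would rule out the mechanism and point instead to a bias in the fits.

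A substantial reduction of $k$ at half loss requires $T_1\Gamma_\varphi(w)$ of order one or larger. Fluctuators with rates up to about $10\ \mu\mathrm s^{-1}$ have been inferred from individual junction TLSs [22], but the microsecond lifetimes of those TLSs are far shorter than in our illustration. Lifetimes exceeding a second have been found for weakly coupled TLSs [23]. Whether long-lived TLSs dominate SAW loss is unknown. For $y\ll1$ the hole depends on $T_1$ only through $\Omega_0^2T_1$, so it does not determine the lifetime.

Our model treats the noise classically, as is appropriate for $\hbar|\Delta|\ll k_BT$. It omits heating, resonant exchange between TLSs, and resonant build-up of the mixing product at $2\omega_\mathrm{pump}-\omega_\mathrm{probe}$. The error bound excludes $\Omega\approx|\Delta|$ and $|\Delta|\lesssim b$, and we have not evaluated its constant.

## Methods

### Averaged equations

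Order the rates so that $R_1\le R_2\le\cdots$. Functions of the fluctuator state carry the norm $\|f\|^2=\langle|f|^2\rangle$, where the brackets denote the stationary average. The products $\sigma_S=\prod_{j\in S}\xi_j/J_j$ form an orthonormal basis, with $\sigma_\emptyset=1$. The process is reversible, and its generator $-\Lambda$ satisfies
$$
\Lambda\sigma_S=\lambda_S\sigma_S,\qquad\lambda_S=\sum_{j\in S}R_j .
$$

From now on $\mathbf m$ is the stationary mean Bloch vector conditioned on the present fluctuator state. It solves the exact stochastic Liouville equation [24]
$$
A\mathbf m=\Gamma_1\mathbf e_z,\qquad A=\Lambda+(\Omega\mathbf e_x+\varepsilon\mathbf e_z)\times{}+V,\qquad V=\hat\Gamma+\xi\,\mathbf e_z\times .
$$
For real $\varepsilon$, the Hermitian part of $A$ is positive definite. Also $|\mathbf m|\le1$, because eq. (1) preserves the unit ball.

The probe adds a field proportional to $\mathbf d\,e^{-i\Delta t}+\mathrm{c.c.}$, with $\mathbf d=(1,-i,0)$. Linearizing gives
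$$
\chi=\lim_{E\to\infty}\frac1\pi\int_{-E}^{E}X\,d\varepsilon,\qquad
X=\tfrac12\langle\bar{\mathbf d}\cdot G\mathbf F\rangle,\qquad
G=(A-i\Delta)^{-1},\qquad \mathbf F=-i\,\mathbf m\times\mathbf d .
\tag{12}
$$
Dot products are bilinear. Reversing the signs of $\Delta$, $\varepsilon$ and $\xi$ conjugates $X$, so we take $\Delta>0$. Below, $C$ denotes constants that depend at most on $\kappa$, and $O(\cdot)$ refers to norms.

### Pumped steady state

We need $\mathbf m$ for complex $\varepsilon$. Let $\Sigma$ consist of the sector $|\varepsilon|\ge\varepsilon_0$, $-\pi/16\le\arg\varepsilon\le0$, and its negative. Here $\varepsilon_0=Kb$, with $K$ a large constant. Put
$$
\rho=\sqrt{\varepsilon^2+\Omega^2},\qquad c=\varepsilon/\rho,\qquad s=\Omega/\rho,\qquad\theta=b/|\rho| .
$$
In $\Sigma$ we have $-\pi/16\le\arg\rho\le0$ and $|\rho|\ge(|\varepsilon|+\Omega)/C$. Hence $c$ and $s$ are bounded, and $\theta\le C/K$ is small.

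We use the frame $\mathbf e_1=(c,0,-s)$, $\mathbf e_2=\mathbf e_y$, $\mathbf e_\parallel=(s,0,c)$. This change of basis and its inverse are bounded. We show that $A$ is invertible in $\Sigma$ and that
$$
\|\mathbf m-p\,\mathbf e_\parallel\|\le C\theta,\qquad p=\frac{\Gamma_1c}{\mu},\qquad\mu=\Gamma_1c^2+s^2\Gamma(\rho).
\tag{13}
$$

*Eliminating the transverse components.* With $\Gamma_d=\Gamma_2-\Gamma_1$, which satisfies $|\Gamma_d|\le\Gamma_2$,
$$
A=\begin{pmatrix}
\Lambda+\Gamma_2-\Gamma_ds^2&-(\rho+c\xi)&\Gamma_dsc\\
\rho+c\xi&\Lambda+\Gamma_2&s\xi\\
\Gamma_dsc&-s\xi&\Lambda+\Gamma_1c^2+\Gamma_2s^2
\end{pmatrix},
$$
and the source is $\Gamma_1(-s,0,c)$. Define
$$
Y_\pm=(\Lambda\pm i\rho)^{-1},\qquad H_\pm=[\Lambda\pm i(\rho+c\xi)]^{-1}.
$$
Since $\Lambda\ge0$, we have $\|Y_\pm\|\le C/|\rho|$. Neumann series give the same bound for $H_\pm$ and for the inverse of the upper $2\times2$ block. The $22$ element of that inverse is
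$$
\tfrac12(H_++H_-)+O(\Gamma_2/|\rho|^2)=H_-\Lambda H_++O(\Gamma_2/|\rho|^2).
$$
Eliminating the block gives $Mm_\parallel=\Gamma_1c+h$, where $\|h\|\le C\theta\Gamma_1$ and
$$
M=\Lambda+\Gamma_1c^2+\Gamma_2s^2+s^2\,\xi H_-\Lambda H_+\xi+O(\theta|s|^2\Gamma_2).
\tag{14}
$$

*Splitting the noise.* Multiplication by $\xi_j$ acts within each pair $\sigma_S,\sigma_{S\cup\{j\}}$ with $j\notin S$. It is a symmetric $2\times2$ matrix with first diagonal entry zero and off-diagonal entry $J_j$. Write $\xi=U+W$, where
$$
U\sigma_S=\sum_{j>\max S}J_j\,\sigma_{S\cup\{j\}},\qquad\max\emptyset=0 .
$$
Thus $U$ adds a fluctuator at least as fast as all those already in $S$.

Every matrix element of $W$ either removes an index, leaves $S$ unchanged, or adds an index with $R_j\le\lambda_S$. It therefore at most doubles $\lambda_S$, and $W1=0$. Replacing the entries of one of the $2\times2$ matrices by their absolute values leaves its norm, $\max|\xi_j|$, unchanged. Summing over $j$ gives $\|\Lambda^{1/2}Wf\|\le\sqrt2\,b\,\|\Lambda^{1/2}f\|$, and so
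$$
\|\Lambda^{1/2}Y_\pm Wf\|\le C\theta\|\Lambda^{1/2}f\| .
\tag{15}
$$

Each nonempty set is reached by $U$ from exactly one set. For any function $\psi$, the operator $U^T\psi(\Lambda)U$ is therefore diagonal, with entries $\sum_{j>\max S}J_j^2\psi(\lambda_S+R_j)$.

Let $\phi(\lambda)=\lambda/(\lambda^2+\rho^2)$. It vanishes at zero and has Lipschitz constant at most $C/|\rho|^2$ on $\lambda\ge0$. Indices $j\le\max S$ have $R_j\le\lambda_S$, and $\sum_jJ_j^2\le b^2$. Hence, for $\psi=\phi$ or $|\phi|$,
$$
\Big|\sum_{j>\max S}J_j^2\psi(\lambda_S+R_j)-\sum_jJ_j^2\psi(R_j)\Big|\le C\theta^2\lambda_S .
\tag{16}
$$
Set $\Phi=\sum_jJ_j^2|\phi(R_j)|$. Since $\lambda/|\lambda\pm i\rho|^2\le C|\phi(\lambda)|$, eqs. (15) and (16) give
$$
\|\Lambda^{1/2}Y_\pm\xi f\|\le C\big(\Phi^{1/2}\|f\|+\theta\|\Lambda^{1/2}f\|\big).
\tag{17}
$$

*Estimating the noise term.* Let $Z_\pm=\Lambda^{1/2}H_\pm\xi$ and $N(f)=\Phi^{1/2}\|f\|+\|\Lambda^{1/2}f\|$. The resolvent identity gives
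$$
Z_\pm f=\Lambda^{1/2}Y_\pm\xi f\mp ic\,\Lambda^{1/2}Y_\pm\xi\,(H_\pm\xi f).
$$
By eq. (17), the last term has norm at most $C\theta(\Phi^{1/2}\|f\|+\|Z_\pm f\|)$. For small $\theta$ it follows, using also eq. (15), that
$$
\|Z_\pm f\|\le CN(f),\qquad\|Z_\pm f-\Lambda^{1/2}Y_\pm Uf\|\le C\theta N(f).
$$
The operators $\xi$, $\Lambda$ and $H_\pm$ equal their transposes, and $\Lambda Y_-Y_+=\phi(\Lambda)$. Equation (16) with $\psi=\phi$ then yields, for any $f$ and $f'$,
$$
\langle f'\,\xi H_-\Lambda H_+\xi f\rangle=\langle(Z_-f')(Z_+f)\rangle
=[\Gamma(\rho)-\Gamma_2]\langle f'f\rangle+O\big(\theta N(f')N(f)\big).
\tag{18}
$$

*Solving for the state.* Every term of $\mu$ has argument in $[-\pi/4,\pi/4]$. Therefore
$$
\sqrt2\,\mathrm{Re}\,\mu\ge\Gamma_1|c|^2+|s|^2(\Gamma_2+\Phi)\ge\max(|\mu|,\Gamma_1/2).
$$
Introduce the norm $\|f\|_\mu^2=\|\Lambda^{1/2}f\|^2+|\mu|\,\|f\|^2$. Equations (14) and (18) state that
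$$
M=\Lambda+\mu+\mathcal E,\qquad|\langle f'\mathcal Ef\rangle|\le C\theta\|f'\|_\mu\|f\|_\mu .
$$
For large $K$ this gives $\mathrm{Re}\langle\bar fMf\rangle\ge\|f\|_\mu^2/2$. Hence $M$ and $A$ are invertible, and $\mathbf m$ is analytic in $\Sigma$.

The difference $f=m_\parallel-p$ satisfies $Mf=h-\mathcal Ep$. Pairing with $\bar f$ gives $\|f\|_\mu\le C\theta\Gamma_1|\mu|^{-1/2}$, so $\|f\|\le C\theta\Gamma_1/|\mu|\le C\theta$. Since $|p|\le C$, the first two rows of $A\mathbf m=\Gamma_1\mathbf e_z$ give $m_1,m_2=O(\theta)$. This proves eq. (13).

### Integration over TLS frequencies

Let $G_0$ be $G$ with $V$ omitted, and let $D=|\rho|+\Delta$. Put $\mathbf e_\pm=\mathbf e_1\mp i\mathbf e_2$, so that
$$
\mathbf d=s\,\mathbf e_\parallel+\tfrac12(c+1)\mathbf e_++\tfrac12(c-1)\mathbf e_- .
$$
On $\mathbf e_\parallel$, $\mathbf e_+$ and $\mathbf e_-$, the eigenvalues of $G_0^{-1}$ are
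$$
\lambda_S-i\Delta,\qquad\lambda_S+i(\rho-\Delta),\qquad\lambda_S-i(\rho+\Delta).
\tag{19}
$$
Replacing $G$ by $G_0$ and $\mathbf F$ by $\mathbf F_0=-ip\,\mathbf e_\parallel\times\mathbf d$ in eq. (12) gives
$$
X_0=\frac{p}{4i}\left[\frac{(1+c)^2}{\rho-\Delta}+\frac{(1-c)^2}{\rho+\Delta}\right],\qquad
X_0(\varepsilon)+X_0(-\varepsilon)=\frac{2\Delta}{i}\frac{pc}{\rho^2-\Delta^2}.
\tag{20}
$$

Let $\mathcal C$ be the contour formed by the real segment $[-\varepsilon_0,\varepsilon_0]$, the two inner arcs of $\Sigma$, and the two non-real rays bounding $\Sigma$. It passes below the positive real pole of $X_0$, when that pole exists. Since $pc=\varepsilon^2/[\varepsilon^2+\Omega^2T_1\Gamma(\rho)]$, the integral $\pi^{-1}\int_{\mathcal C}X_0\,d\varepsilon$ equals eq. (4).

*Error on the contour.* On $\mathcal C$ we have $|\rho^2-\Delta^2|\ge D^2/C$. On the rays this holds because $\varepsilon^2$ makes a fixed angle with the real axis and $|\Delta^2-\Omega^2|\ge\kappa\Delta^2$. Near the origin it holds because $\varepsilon_0\ll\Delta$ for small $\eta_0$. It also holds on arcs of $\Sigma$ of large radius.

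Since $\mathrm{Im}\,\rho\le0$, the eigenvalues (19) have moduli at least $\Delta$, $D/C$ and $D/C$. Together with $|s|\le C\Delta/D$, this gives
$$
\|G_0\|\le C/\Delta,\qquad\|\bar{\mathbf d}\cdot G_0\|,\ \|G_0\mathbf d\|,\ \|G_0\mathbf F_0\|\le C/D .
$$
Because $\|V\|\le Cb$, the Neumann series for $G=G_0(1+VG_0)^{-1}$ converges, and $\|\bar{\mathbf d}\cdot G\|\le C/D$. On the parts of these curves that lie in $\Sigma$, eq. (13) then gives
$$
|X-X_0|=\tfrac12\big|\langle\bar{\mathbf d}\cdot G(\mathbf F-\mathbf F_0-VG_0\mathbf F_0)\rangle\big|\le\frac{Cb}{|\rho|D}.
\tag{21}
$$
On the real segment $|\mathbf m|\le1$ and $|p|\le1$, so both $X$ and $X_0$ are $O(1/\Delta)$.

*Absence of poles.* To move the integral (12) onto $\mathcal C$, we must show that $G$ has no pole in $\Sigma$. Replace $V$ by $(1-t)\Gamma_2+tV$, with $0\le t\le1$, and truncate $\Sigma$ at a large radius. The determinant of $A-i\Delta$ is a polynomial in $\varepsilon$.

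For every $t$, this determinant is nonzero on the boundary. On the real part of the boundary the Hermitian part of $A-i\Delta$ is positive definite, and elsewhere the Neumann series converges. At $t=0$ the eigenvalues are those in eq. (19) plus $\Gamma_2$, and none vanishes in $\Sigma$. By the argument principle, there are no zeros at $t=1$.

By eqs. (20) and (21), $X(\varepsilon)+X(-\varepsilon)=O(|\varepsilon|^{-2})$ on the large arcs, so their combined contribution vanishes. Therefore
$$
|\chi-\chi_0|\le\frac{C\varepsilon_0}{\Delta}+Cb\int_{\varepsilon_0}^\infty\frac{dt}{t(t+\Delta)}\le C\eta\ln(1/\eta),
$$
which is eq. (3).

### Qubit rate

The golden rule gives
$$
\Gamma_q\propto\mathrm{Re}\int_0^\infty dt\,e^{i\Delta t}\langle\{\sigma^-(t),\sigma^+(0)\}\rangle ,
$$
where $\sigma^\pm$ are the TLS raising and lowering operators. By quantum regression, the anticommutator propagates an operator with Bloch part $\mathbf d$ and trace $\tau\,\mathbf d\cdot\mathbf m$. Here $\tau\le1$ is the thermal polarization. The trace evolves with $e^{-\Lambda t}$ and feeds the Bloch part through $\tau\Gamma_1\mathbf e_z$. Hence $\Gamma_q(n)/\Gamma_q(0)$ is the real part of eq. (12) with
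$$
\mathbf F=\mathbf d+\tau^2\Gamma_1\mathbf e_z(\Lambda-i\Delta)^{-1}(\mathbf d\cdot\mathbf m).
$$
By eq. (13), the second term is $O\big(\eta(|s|+\theta)\big)=O(\theta)$ in $\Sigma$. It is bounded on the real segment. The preceding argument thus applies with $\mathbf F_0=\mathbf d$ and
$$
X_0=\frac1{4i}\left[\frac{(1+c)^2}{\rho-\Delta}-\frac{(1-c)^2}{\rho+\Delta}-\frac{2s^2}{\Delta}\right].
$$
For real $\varepsilon$ this is imaginary, so only the poles at $\rho=\Delta$ contribute to the rate. There are none for $y>1$. For $y<1$ they lie at $c=\pm\sqrt{1-y}$ and together contribute $(1+c^2)/(2|c|)$, which is eq. (10).
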